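# A short proof of Taylor's modularity conjecture for idempotent varieties, and a counterexample in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opršal proved that the interpretability join of two idempotent varieties that are not congruence modular is not congruence modular. We give a one-page proof, using a simple quotient and a direct power. One more short lemma gives his stronger form, in which each variety may be idempotent or linear. We then show that the hypothesis cannot be dropped, even for one of the two varieties. Hence Taylor's modularity conjecture is false in general.

## 1. Introduction

Call a variety *modular* if all its algebras have modular congruence lattices. A variety is *idempotent* if it satisfies $f(x,\dots,x)\approx x$ for every operation symbol $f$. It is *linear* if it is defined by identities with at most one occurrence of an operation symbol on each side. An algebra in the *interpretability join* $\mathcal V\vee\mathcal W$ is a set carrying both a $\mathcal V$-structure and a $\mathcal W$-structure, in disjoint signatures.

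**Known results.** Taylor's modularity conjecture, from the memoir of García and Taylor [6], says that if $\mathcal V\vee\mathcal W$ is modular, then so is $\mathcal V$ or $\mathcal W$. Bentz and Sequeira [2] proved it for varieties that are both linear and idempotent. Barto, Opršal and Pinsker [1] proved it for linear varieties. The following result of Opršal contains both.

**Theorem A** ([11, Theorems 1.2 and 1.4(i)]). *Let each of the varieties $\mathcal V,\mathcal W$ be idempotent or linear. If $\mathcal V\vee\mathcal W$ is modular, then so is $\mathcal V$ or $\mathcal W$.*

The case of two idempotent varieties is the main theorem of [11], and I know of no other proof of it. The analogous conjecture for congruence permutability holds for all varieties. This was announced by Tschantz, and a proof was published by Gyenizse, Maróti and Zádori [8]. The modularity conjecture is listed as open in [3].

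**What is new.** Our first contribution is a simpler proof of Theorem A. We keep Opršal's plan of finding a common obstruction in the two varieties and superimposing their operations. Both technical constructions in his proof of the idempotent case are eliminated.

1. In [11, §4.3], a "modularity blocker" is built on the square of a free algebra. This takes a maximality argument involving endomorphisms of the free algebra, inspired by Kearnes and Tschantz [9]. We just pass to a simple quotient of one factor of a product.
2. In [11, §§3.4 and 4.3], the obstructions are made isomorphic by Tarski's transfinite construction, and compatibility is checked by transfinite induction. We state the obstruction in terms of the arguments on which an operation depends. A single direct power then suffices.

The proof needs no clone homomorphisms, relational structures or theory of colorings. Section 2 contains the whole idempotent case, and Section 3 adds the linear case.

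Our second contribution, proved in Section 4, shows that Theorem A is sharp. Let $\mathcal C$ be the variety defined by $x\cdot x\approx x$ and $x\cdot y\approx y\cdot x$. It is both idempotent and linear.

**Theorem B.** *There is a variety $\mathcal V$, defined by finitely many identities in a finite signature, such that neither $\mathcal V$ nor $\mathcal C$ is modular, but $\mathcal V\vee\mathcal C$ is modular.*

**The one result we quote.** A *square* in an algebra $\mathbf E$ consists of congruences $\alpha,\beta,\gamma$ and elements $x,y,z,w$ such that
$$
\alpha\wedge\beta\le\gamma\le\alpha,\qquad
x\mathrel\alpha y,\qquad x\mathrel\beta z,\qquad y\mathrel\beta w,\qquad z\mathrel\gamma w .
$$
The square is *bad* if $(x,y)\notin\gamma$.

**Shifting criterion** (Day [4], Gumm [7]). *A variety is modular if and only if none of its algebras has a bad square.*

This is Gumm's form of Day's classical theorem, on which [11] also rests. To see the connection, take the free algebra on $x,y,z,w$ with
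$$\alpha=\mathrm{Cg}\{(x,y),(z,w)\},\quad \beta=\mathrm{Cg}\{(x,z),(y,w)\},\quad \gamma=(\alpha\wedge\beta)\vee\mathrm{Cg}(z,w).$$
This is a square, and a chain witnessing $x\mathrel\gamma y$ is a sequence of Day terms.

## 2. The proof for idempotent varieties

A *witness* for a variety $\mathcal V$ is a triple $(\mathbf A,U,\mathbf B)$ with $\mathbf A,\mathbf B\in\mathcal V$, $\emptyset\ne U\subsetneq A$ and $|B|\ge2$. We require, for every operation symbol $f$, all $a_1,\dots,a_n\in A$ and every $i$:

> **(W)** If $a_i\in U$ and $f^{\mathbf A}(a_1,\dots,a_n)\notin U$, then $f^{\mathbf B}$ does not depend on its $i$-th argument.

This condition describes the operations preserving one of Opršal's "very special pentagons"; compare [11, §4.5].

**Lemma 1.** *A variety with a witness is not modular.*

*Proof.* Let $\alpha,\beta$ be the kernels of the first and second projections of $\mathbf A\times\mathbf B$. Define an equivalence relation $\gamma$ by
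$$(a,b)\mathrel\gamma(a',b')\iff a=a'\ \text{ and }\ (a\in U\text{ or }b=b').$$
Suppose that $(a_i,b_i)\mathrel\gamma(a_i,b_i')$ for all $i$. If $f(\bar a)\notin U$, then by (W) the tuples $\bar b,\bar b'$ differ only in arguments on which $f^{\mathbf B}$ does not depend, so $f(\bar b)=f(\bar b')$. Thus $\gamma$ is a congruence.

We have $\gamma<\alpha$ because $U\neq A$ and $|B|\geq 2$, and $\beta\vee\gamma=1$ because $U\ne\emptyset$. Since $\alpha\wedge\beta=0$, the modular law fails. ∎

**Lemma 2.** *An idempotent variety that is not modular has a witness.*

*Proof.* Take a bad square in an algebra $\mathbf E$ of the variety. Pass to the subalgebra generated by $x,y,z,w$, and then to its quotient by $\alpha\wedge\beta$. The square stays bad. Now $\mathbf E$ is a subalgebra of $\mathbf A\times\mathbf C$, where $\mathbf A=\mathbf E/\alpha$ and $\mathbf C=\mathbf E/\beta$, and we may write
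$$x=(p,r),\qquad y=(p,s),\qquad z=(q,r),\qquad w=(q,s).$$
Here $p,q$ generate $\mathbf A$ and $r,s$ generate $\mathbf C$. As in [10, 11], we get $E=A\times C$, because idempotence gives, for all binary terms $g,h$,
$$g\bigl(h(x,y),h(z,w)\bigr)=\bigl(g(p,q),h(r,s)\bigr).$$

For each $a\in A$ the set $\{a\}\times C$ is a subalgebra, so
$$\gamma_a=\{(c,c'):(a,c)\mathrel\gamma(a,c')\}$$
is a congruence of $\mathbf C$. The pair $(r,s)$ lies in $\gamma_q$ but not in $\gamma_p$. By Zorn's lemma, choose a congruence $\eta\ge\gamma_p$ of $\mathbf C$ that is maximal among those omitting $(r,s)$. Every strictly larger congruence is total, since its classes are subalgebras and one of them contains both generators. Put
$$\mathbf B=\mathbf C/\eta,\qquad U=\{a\in A:\gamma_a\not\le\eta\}.$$
Then $|B|\ge2$, $q\in U$ and $p\notin U$.

To check (W), let $a_i\in U$ and $f(\bar a)\notin U$. Fix any $c_j\in C$ for $j\ne i$, and define $\varphi\colon C\to C$ by
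$$\varphi(c)=f(c_1,\dots,c_{i-1},c,c_{i+1},\dots,c_n).$$
The map $\varphi$ sends $\eta$ into $\eta$. Since $\gamma$ is a congruence of $\mathbf A\times \mathbf C$, it also sends $\gamma_{a_i}$ into $\gamma_{f(\bar a)}\le\eta$. Hence it sends the transitive closure of $\eta\cup\gamma_{a_i}$ into $\eta$. That closure is $\eta\vee\gamma_{a_i}$, which is total. So $\varphi$ is constant modulo $\eta$, and $f^{\mathbf B}$ does not depend on its $i$-th argument. ∎

**Lemma 3.** *If $\mathcal V_1$ and $\mathcal V_2$ have witnesses, then so does $\mathcal V_1\vee\mathcal V_2$.*

*Proof.* Let $(\mathbf A_j,U_j,\mathbf B_j)$ be a witness for $\mathcal V_j$, and let $\kappa$ be an infinite cardinal at least as large as all four algebras. Replace each witness by
$$(\mathbf A_j\times\mathbf B_j^\kappa,\ \ U_j\times B_j^\kappa,\ \ \mathbf B_j^\kappa).$$
This is again a witness, because an operation depends on the same arguments in $\mathbf B_j^\kappa$ as in $\mathbf B_j$.

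After the replacement, the sets $U_j$, $A_j\setminus U_j$ and $B_j$ all have cardinality $2^\kappa$. Renaming elements, we may assume that $A_1=A_2$, $U_1=U_2$ and $B_1=B_2$. Equip $A_1$ and $B_1$ with the operations of both varieties. Since (W) concerns one operation symbol at a time, the result is a witness for $\mathcal V_1\vee\mathcal V_2$. ∎

**Proof of Theorem A for idempotent varieties.** If neither variety is modular, both have witnesses by Lemma 2. Their join has a witness by Lemma 3, so it is not modular by Lemma 1. ∎

## 3. Linear varieties

Lemmas 1 and 3 do not use idempotence. The next lemma therefore completes the proof of Theorem A, including the mixed case.

**Lemma 4.** *A linear variety that is not modular has a witness.*

*Proof.* Take a bad square in an algebra $\mathbf E$ of the variety, and write $e_{00},e_{01},e_{10},e_{11}$ for $x,y,z,w$. Define $\rho,\sigma\colon E\to\{0,1\}$ by
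$$\rho(e)=0\iff e\mathrel\alpha x,\qquad\quad \sigma(e)=0\iff e\mathrel\beta e'\mathrel\gamma x\ \text{ for some }e'.$$
From $\alpha\wedge\beta\le\gamma\le\alpha$ we get:
$$\text{if } e\mathrel\alpha x,\text{ then }\ \sigma(e)=0\iff e\mathrel\gamma x. \tag{$*$}$$
In particular $\sigma(y)=1$. Also $\rho(z)=1$, since otherwise all four elements would be $\alpha$-related, giving $x\mathrel\gamma z\mathrel\gamma w\mathrel\gamma y$. Thus $\rho(e_{a0})=a$ and $\sigma(e_{0b})=b$.

Following the retraction construction of [1], define algebras $\mathbf A,\mathbf B$ on $\{0,1\}$ by
$$f^{\mathbf A}(\bar a)=\rho\bigl(f^{\mathbf E}(e_{a_10},\dots,e_{a_n0})\bigr),\qquad
f^{\mathbf B}(\bar b)=\sigma\bigl(f^{\mathbf E}(e_{0b_1},\dots,e_{0b_n})\bigr).$$
The same formulas hold for each side of a linear identity, including a side that is a single variable. So $\mathbf A$ and $\mathbf B$ lie in the variety. Put $U=\{1\}$.

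To check (W), let $a_i=1$ and $f^{\mathbf A}(\bar a)=0$. For any $\bar b$, put $e=f^{\mathbf E}(e_{a_1b_1},\dots,e_{a_nb_n})$. Since $\rho$ is constant on $\alpha$-classes and $\sigma$ on $\beta$-classes, we have $\rho(e)=f^{\mathbf A}(\bar a)=0$ and $\sigma(e)=f^{\mathbf B}(\bar b)$. By $(*)$, $f^{\mathbf B}(\bar b)=0$ if and only if $e\mathrel\gamma x$. Changing $b_i$ only exchanges $z$ and $w$ in the $i$-th argument, which does not change the $\gamma$-class of $e$. ∎

## 4. A counterexample to the general conjecture

We now prove Theorem B. The variety $\mathcal C$ is not modular, since it has the witness $\mathbf A=\mathbf B=(\{0,1\},\max)$ with $U=\{1\}$.

The motivation for the construction is geometric. A commutative idempotent operation behaves like a midpoint, and the two diagonals of a parallelogram should have the same midpoint. In characteristic $2$, however, the diagonals are parallel.

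### 4.1. A non-modular algebra

Let $K=\mathbb F_2^2=\{00,01,10,11\}$, with the linear forms
$$\lambda_1(c)=c_1,\qquad\lambda_2(c)=c_2,\qquad\lambda_3(c)=c_1+c_2 .$$
For each $i$, choose a representative of each coset of $\ker\lambda_i$, and let $r_i(c)$ be the representative of $c+\ker\lambda_i$.

Let $H$ be an infinite-dimensional vector space over $\mathbb F_2$, and fix a linear bijection $\langle\ ,\ \rangle\colon H\times H\to H$. Define linear maps $\pi_i\colon H\to H$ and a bilinear map $*\colon K\times H\to H$ by
$$\pi_1\langle h,h'\rangle=h,\quad \pi_2\langle h,h'\rangle=h',\quad \pi_3\langle h,h'\rangle=h+h',\quad c*h=\langle c_1h,c_2h\rangle .$$
Then $\pi_1+\pi_2+\pi_3=0$ and $\pi_i(c*h)=\lambda_i(c)h$. For subspaces $L\le K$ and $X\le H$, let $L*X$ be the span of $\{c*h:c\in L,\ h\in X\}$.

The algebra $\mathbf M$ consists of all pairs $(X,h)$, where $X$ is a subspace of $H$ and $h\in H$. For $x_j=(X_j,h_j)$, $i\in\{1,2,3\}$ and $c\in K$, its operations are
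$$
\begin{aligned}
x_1+x_2&=(X_1+X_2,\ h_1+h_2),\\
\pi_ix_1&=(\pi_iX_1,\ \pi_ih_1),\\
k(x_1,x_2,x_3)&=\begin{cases}(X_1,\ h_1)&\text{if }X_2=X_3,\\ (X_1+X_2+X_3,\ h_1)&\text{otherwise,}\end{cases}\\
t_{i,c}(x_1,x_2,x_3,x_4)&=\bigl(K*(X_1+X_2)+(\ker\lambda_i)*(X_3+X_4),\\
&\qquad\ r_i(c)*(h_1+h_2)+(c+r_i(c))*(h_3+h_4)\bigr).
\end{aligned}
$$

Each operation has the form $(\Phi(X_1,\dots,X_n),\ \ell(h_1,\dots,h_n))$, where $\ell$ is linear and
$$\ell(X_1\times\dots\times X_n)\subseteq\Phi(X_1,\dots,X_n).$$
For $t_{i,c}$ this holds because $c+r_i(c)\in\ker\lambda_i$. Hence the kernels $\alpha,\beta$ of the first and second projections are congruences of $\mathbf M$, and so is
$$\gamma=\{((X,h),(X,h')):h-h'\in X\}.$$
Taking $X=0$ shows that $\gamma<\alpha$, and taking $X=H$ shows that $\beta\vee\gamma=1$. Since $\alpha\wedge\beta=0$, the congruence lattice of $\mathbf M$ is not modular.

### 4.2. The variety

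Write $2x$ for $x+x$ and $s(x)$ for $\pi_1x+\pi_2x+\pi_3x$. Let $\mathcal V$ be defined by the following identities, for all $i,j\in\{1,2,3\}$ and $c,d\in K$.

1. The operation $+$ is associative and commutative, and $x+2x\approx x$.
2. $k(x,y,y)\approx x$ and $k(x,x,y)\approx x+2y$.
3. $2s(x)\approx s(x)$.
4. $t_{i,c}(x,x,z,z)\approx t_{i,d}(x,x,z,z)$.
5. $t_{i,c}(x,y,x,y)\approx t_{j,c}(x,y,x,y)$.
6. $t_{i,c}(x,y,z,z)\approx t_{i,d}(x,y,z,z)$ whenever $\lambda_i(c)=\lambda_i(d)$.
7. $x+\pi_it_{i,c}(x,y,z,w)\approx\begin{cases}x+2y&\text{if }\lambda_i(c)=0,\\ y+2x&\text{if }\lambda_i(c)=1.\end{cases}$

We check that $\mathbf M$ satisfies them.

- Identities (1) and (2) follow from the definitions and from $x_1+2x_2=(X_1+X_2,h_1)$.
- Identity (3) holds because the vector component of $s(x)$ is $0$.
- In (4) and (6), the subspace component does not depend on $c$. The vector component is $0$ in (4), and it depends on $c$ only through $r_i(c)$ in (6).
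- For (5), we have $t_{i,c}(x_1,x_2,x_1,x_2)=(K*(X_1+X_2),\ c*(h_1+h_2))$.
- For (7), we have $\pi_it_{i,c}(x_1,x_2,x_3,x_4)=(X_1+X_2,\ \lambda_i(c)(h_1+h_2))$.

So $\mathbf M\in\mathcal V$, and $\mathcal V$ is not modular.

### 4.3. The join is modular

Take any square $\alpha,\beta,\gamma,x,y,z,w$ in an algebra of $\mathcal V\vee\mathcal C$, and write $\equiv$ for $\gamma$. By the shifting criterion, it suffices to prove that $x\equiv y$.

**Step 1: cancellation.** Let $N$ be the set of values $g(x,y,z,w)$ of those terms $g$ for which $g(a,a,b,b)\approx a$ is an identity of $\mathcal V\vee\mathcal C$. Then $N$ contains $x$ and $y$ and lies in the $\alpha$-class of $x$. By (1), it is closed under sums of three elements.

For $n=g(x,y,z,w)\in N$, put $n'=g(z,w,z,w)$. Then $n\mathrel\beta n'\equiv g(z,z,z,z)=z$. So for $m,n\in N$, (2) gives
$$m=k(m,z,z)\equiv k(m,m',n')\mathrel\beta k(m,m,n)=m+2n .$$
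All these elements lie in the $\alpha$-class of $x$, and $\alpha\wedge\beta\le\gamma$. Therefore
$$m+2n\equiv m\qquad\text{for all }m,n\in N. \tag{8}$$
(This use of $k$ was suggested by the "derivative" of Dent, Kearnes and Szendrei [5].)

**Step 2: the two midpoints.** Write $T_{i,c}=t_{i,c}(x,y,z,w)$, and put
$$u_i=T_{i,01}\cdot T_{i,10},\qquad v_i=T_{i,00}\cdot T_{i,11},\qquad p_i=x+\pi_iu_i,\qquad q_i=x+\pi_iv_i .$$
If we substitute $(a,a,b,b)$ for $(x,y,z,w)$ in these expressions, the two factors of each product become equal by (4). By idempotence of the product and (7), $p_i$ and $q_i$ then become $a+2a=a$. Hence $p_i,q_i\in N$.

Since $z\equiv w$, (6) gives $T_{i,c}\equiv T_{i,d}$ whenever $\lambda_i(c)=\lambda_i(d)$. Using commutativity and idempotence of the product, we get
$$u_1\equiv v_1,\qquad u_2\equiv T_{2,11}\cdot T_{2,00}=v_2,\qquad u_3\equiv T_{3,01},\qquad v_3\equiv T_{3,00}.$$
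By (7) and (8), it follows that
$$p_1\equiv q_1,\qquad p_2\equiv q_2,\qquad p_3\equiv y+2x\equiv y,\qquad q_3\equiv x+2y\equiv x. \tag{9}$$

**Step 3: two coordinates determine the third.** Put $p=p_1+p_2+p_3$ and $q=q_1+q_2+q_3$. Both lie in $N$. Since $T_{i,c}\mathrel\beta t_{i,c}(x,y,x,y)$, (5) shows that $u_1\mathrel\beta u_2\mathrel\beta u_3$. By (1) and (3),
$$p\mathrel\beta x+s(u_1)=x+2\bigl(x+s(u_1)\bigr)\mathrel\beta x+2p .$$
Both ends lie in $N$, so they are also $\alpha$-related, and hence $\gamma$-related. With (8), this gives $p\equiv x+2p\equiv x$. The same argument with the $v_i$ gives $q\equiv x$. Thus $p\equiv q$.

Finally, by (8) and (9),
$$
\begin{aligned}
y\equiv p_3&\equiv p_3+2p_1+2p_2=p+p_1+p_2\\
&\equiv q+q_1+q_2=q_3+2q_1+2q_2\equiv q_3\equiv x .
\end{aligned}
$$
So no square is bad, and $\mathcal V\vee\mathcal C$ is modular. This proves Theorem B. ∎

Semilattices form a subvariety of $\mathcal C$ and have the same two-element witness. So Theorem B also holds with the variety of semilattices in place of $\mathcal C$.
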